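\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Independent increments and Fourier integrals]
{On square functions with independent increments and tails of Fourier integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cuf\'{\i}, Nicolau, Seeger and Verdera
which describes $L^p$-Sobolev spaces on the line by a square function with two
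independent increments. Plancherel's theorem in the increment reduces it to the
classical inequalities for the Littlewood--Paley function and the Hilbert
transform. The same argument gives their endpoint estimate on Hardy--Sobolev
spaces. We also answer their question on a weak type $(1,1)$ inequality in the
negative.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the characterization of
Sobolev spaces, due to Cuf\'{\i}, Nicolau, Seeger and Verdera \cite{cnsv}, by
the square function
\[
S_\alpha f(x)=\Big(\iint_{\R^2}\Big|\frac{f(x+s)-f(x)}{s}
-\frac{f(x+t)-f(x)}{t}\Big|^2\frac{ds\,dt}{|s-t|^{2\alpha}}\Big)^{1/2}.
\]
For $\alpha=1$ this expression goes back to the work of Melnikov and Verdera
\cite{mv} on the Cauchy integral, where $\|S_1f\|_2$ is shown to be a constant
multiple of $\|f'\|_2$. Throughout we assume $1/2<\alpha<3/2$, a range which
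cannot be enlarged \cite[\S4]{cnsv}. Constants implied by $\lc$ and $\approx$
depend at most on $\alpha$ and $p$.

Let $H^1$ be the real Hardy space, and let $H^p=L^p$ for $1<p<\infty$. For a
tempered distribution $f$ and $g\in L^p$, $1\le p<\infty$, we write
$\cD^\alpha f=g$ if $\widehat g=|\xi|^\alpha\widehat f$ on $\R\setminus\{0\}$.
This determines $f$ from $g$ only up to a polynomial, whereas $S_\alpha$
ignores only affine functions. We therefore realize the homogeneous Sobolev
space as
\[
\dot H^p_\alpha=\{f\in X:\ \cD^\alpha f\in H^p\},\qquad
X=L^1\big(\R,(1+|x|)^{-3}dx\big).
\]
Nothing is lost by this normalization. Every $g\in H^p$ has a Riesz potential
in $X$ (Lemma \ref{potential}), and if $f\notin X$ then $S_\alpha f$ is
infinite everywhere (Lemma \ref{comparison}). The following two results are
Theorems 1.1 and 1.2 of \cite{cnsv}. We state the first without any a priori
regularity assumption on $f$.

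\begin{theorem}\label{main}
Let $1<p<\infty$ and $1/2<\alpha<3/2$. A measurable function
$f:\R\to\mathbb C$ belongs to $\dot H^p_\alpha$ if and only if
$S_\alpha f\in L^p$, and in that case
\[
\|S_\alpha f\|_p\approx\|\cD^\alpha f\|_p .
\]
\end{theorem}

\begin{theorem}\label{endpoint}
Let $1/2<\alpha<3/2$. If $f\in\dot H^1_\alpha$, then
\[
\sup_{\lambda>0}\,\lambda\meas\{x:S_\alpha f(x)>\lambda\}
\lc\|\cD^\alpha f\|_{H^1}.
\]
\end{theorem}

In \cite{cnsv} the operator $S_\alpha\cD^{-\alpha}$ is treated as a rough
singular integral. For each dyadic frequency the $(s,t)$-plane is cut into two
doubly indexed families of regions, and an $L^2$ bound is proved for every
piece. Theorem \ref{endpoint} is derived from these bounds by an atomic
decomposition and a stopping time argument. The upper bound in Theorem
\ref{main} then follows by real interpolation, which for $p>2$ requires a
second endpoint theorem for the adjoint. Another route, through H\"ormander
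conditions for the same pieces, is sketched in \cite[\S8.2]{cnsv}. We know of
no other proof in the literature.

Our proof does not decompose the $(s,t)$-plane. It rests on the pointwise
identity
\begin{equation}\label{identity}
S_\alpha f(x)^2=c_\alpha\int_\R|R_rf(x)|^2\,|r|^{2\alpha-1}dr,
\qquad
R_rf(x)=\frac1{2\pi}\int_{\xi/r>1}\widehat f(\xi)e^{ix\xi}d\xi .
\end{equation}
Thus all the roughness of $S_\alpha$ lies in one sharp frequency cutoff at
$\xi=r$. A modulation moves this cutoff to the origin, where it is given by the
Hilbert transform. The upper bounds for all $p$, including the endpoint, follow
at once. We quote only two textbook theorems, the Littlewood--Paley theorem
\eqref{LP} and the inequalities \eqref{riesz} for the Hilbert transform of
Hilbert space valued functions.

The ingredients of this argument have a long history. The Fourier coefficients
of a difference quotient are essentially tails of the Fourier series; this fact
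underlies Chernoff's proof of pointwise convergence \cite{chernoff} and is
familiar from the theory of local Dirichlet integrals \cite{rs}. Half
derivatives of difference quotients with respect to the increment are used,
after integration in $x$, in \cite{hmp}. The right side of \eqref{identity} is
of the kind studied in strong summability, whose connection with smoothness
spaces is developed by Schmeisser and Sickel \cite{ss}. We estimate it by the
classical device of M.~Riesz and Zygmund for partial sums, see
\cite[Ch.~XV]{zygmund} and \cite[Ch.~IV, \S4]{stein}. Pointwise comparisons
between functions of Marcinkiewicz type and Littlewood--Paley functions built
from summability means were obtained by Sunouchi \cite{sunouchi} and Sato
\cite{sato}. Our contribution is the observation that \eqref{identity} brings
$S_\alpha$ within reach of these methods.

It is asked in \cite[\S4.4]{cnsv} whether the $H^1$ norm in Theorem
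\ref{endpoint} can be replaced by the $L^1$ norm. It cannot.

\begin{proposition}\label{failure}
Let $1/2<\alpha<3/2$. There are smooth functions $f_n\in X$ such that
$\sup_n\|\cD^\alpha f_n\|_1<\infty$ and $S_\alpha f_n(x)\to\infty$ for every
$x\ne0$.
\end{proposition}

The results of \cite{cnsv} on pointwise differentiability are a separate
matter and are not considered here.

\medskip

{\it This paper.} In \S\ref{tails} we prove \eqref{identity}. In
\S\ref{converse} we obtain the lower bound in Theorem \ref{main} from a
pointwise inequality. The upper bound and Theorem \ref{endpoint} are proved
together in \S\ref{upper}. Proposition \ref{failure}, which is not needed for
the theorems, is proved in \S\ref{example}.

\section{Relation with tails of Fourier integrals}\label{tails}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$, and let
$\cS_0$ be the class of functions $f$ with
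$\widehat f\in C_c^\infty(\R\setminus\{0\})$. When $f$ and $x$ are fixed we
write
\[
Q(s)=\frac{f(x+s)-f(x)}{s},\qquad\text{so that}\qquad
S_\alpha f(x)^2=\iint\frac{|Q(s)-Q(t)|^2}{|s-t|^{2\alpha}}\,ds\,dt .
\]

\begin{lemma}\label{plancherel}
The identity \eqref{identity} holds for all $f\in\cS_0$ and $x\in\R$, with
\[
c_\alpha=2\pi\int_\R|e^{ih}-1|^2\,|h|^{-2\alpha}dh<\infty .
\]
\end{lemma}

\begin{proof}
Since $s^{-1}(e^{is\xi}-1)=i\int_0^\xi e^{isr}dr$, Fourier inversion and
Fubini's theorem give
\[
Q(s)=\frac{i}{2\pi}\int_\R\widehat f(\xi)e^{ix\xi}\int_0^\xi e^{isr}dr\,d\xi
=i\int_\R\sgn(r)\,R_rf(x)\,e^{isr}dr .
\]
The function $r\mapsto R_rf(x)$ is bounded and has compact support. By
Plancherel's theorem,
\[
\int_\R|Q(t+h)-Q(t)|^2dt=2\pi\int_\R|e^{ihr}-1|^2\,|R_rf(x)|^2dr .
\]
Multiply by $|h|^{-2\alpha}$, integrate in $h$, and use
\[
2\pi\int_\R|e^{ihr}-1|^2|h|^{-2\alpha}dh=c_\alpha|r|^{2\alpha-1}.
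\]
The integral defining $c_\alpha$ converges at infinity because $\alpha>1/2$,
and at the origin because $\alpha<3/2$.
\end{proof}

For $\alpha=1$ we have $c_1=4\pi^2$, and integrating \eqref{identity} in $x$
recovers the formula $\|S_1f\|_2^2=2\pi^2\|f'\|_2^2$ of Melnikov and Verdera.

\section{Converse estimates}\label{converse}

\subsection{\it The Littlewood--Paley function}
Fix an even function $\phi\in\cS_0$ such that $\widehat\phi$ is supported in
$\{1/2<|\xi|<2\}$ and $\sum_{k\in\Z}\widehat\phi(2^{-k}\xi)=1$ for $\xi\ne0$.
Set
\[
L_kf=2^k\phi(2^k\cdot)*f,\qquad
\fg_\alpha f=\Big(\sum_{k\in\Z}2^{2k\alpha}|L_kf|^2\Big)^{1/2}.
\]
Let $1\le p<\infty$. The Littlewood--Paley theorem states that a tempered
distribution $f$ satisfies $\fg_\alpha f\in L^p$ if and only if
$\cD^\alpha f\in H^p$, and that then
\begin{equation}\label{LP}
\|\fg_\alpha f\|_p\approx\|\cD^\alpha f\|_{H^p}.
\end{equation}
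See \cite[\S\S5.2.3--5.2.4]{triebel}, and also \cite{peetre}.

\subsection{\it A pointwise comparison}
The next lemma is a counterpart of the pointwise bound for the Marcinkiewicz
function in \cite[\S3]{cnsv}. Its proof is the usual way of estimating
$L_kf$ by differences.

\begin{lemma}\label{comparison}
Let $f$ be measurable and let $x$ be a point with $S_\alpha f(x)<\infty$. Then
$f\in X$ and $\fg_\alpha f(x)\lc S_\alpha f(x)$.
\end{lemma}

\begin{proof}
For some $t\neq0$ we have $\int|Q(s)-Q(t)|^2|s-t|^{-2\alpha}ds<\infty$. As
$\alpha>1/2$, this implies $(1+|s|)^{-\alpha}Q\in L^2$. As $\alpha<3/2$, the
Cauchy--Schwarz inequality gives $(1+|s|)^{-2}Q\in L^1$, and so $f\in X$.

Let $\psi(s)=s\phi(s)$. Both $\phi$ and $\psi$ have integral zero, and hence
\[
L_kf(x)=\int_\R Q(s)\psi(2^ks)\,ds
=2^k\int_0^{2^{-k}}\!\!\int_\R\big(Q(s)-Q(t)\big)\psi(2^ks)\,ds\,dt .
\]
For $0<t<2^{-k}$ we have $|\psi(2^ks)|\lc(1+2^k|s-t|)^{-3}$. Thus, by the
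Cauchy--Schwarz inequality,
\begin{align*}
|L_kf(x)|^2
&\le\|\psi\|_1\int_0^{2^{-k}}\!\!\int_\R|Q(s)-Q(t)|^2\,|\psi(2^ks)|\,ds\,dt\\
&\lc\iint_{\R^2}\frac{|Q(s)-Q(t)|^2}{(1+2^k|s-t|)^3}\,ds\,dt .
\end{align*}
It remains to multiply by $2^{2k\alpha}$ and sum in $k$. Since $0<2\alpha<3$,
we have $\sum_k2^{2k\alpha}(1+2^k|s-t|)^{-3}\lc|s-t|^{-2\alpha}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
If $S_\alpha f\in L^p$, then $f\in X$ and
$\|\fg_\alpha f\|_p\lc\|S_\alpha f\|_p$ by Lemma \ref{comparison}. By
\eqref{LP}, $f\in\dot H^p_\alpha$ and $\|\cD^\alpha f\|_p\lc\|S_\alpha f\|_p$.
\end{proof}

\section{The $L^p$ and $H^1\to L^{1,\infty}$ bounds}\label{upper}

\subsection{\it Preliminaries}
Let $\cH=L^2(\R,|r|^{2\alpha-1}dr)$. The Hilbert transform $H$, with multiplier
$-i\sgn\xi$, acts on functions $F(x,r)$ in $L^2(\R;\cH)$ in the variable $x$,
for each $r$ separately. The inequalities of M.~Riesz and Kolmogorov hold for
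functions with values in a Hilbert space (\cite{bcp},
\cite[Ch.~II, \S5]{stein}):
\begin{equation}\label{riesz}
\begin{aligned}
\big\||HF|_\cH\big\|_p&\lc\big\||F|_\cH\big\|_p,\qquad 1<p<\infty,\\
\big\||HF|_\cH\big\|_{L^{1,\infty}}&\lc\big\||F|_\cH\big\|_1 .
\end{aligned}
\end{equation}

\subsection{\it The main estimate}
Let $f\in\cS_0$, so that only finitely many $L_jf$ are nonzero. Define
\[
F(x,r)=e^{-irx}\sum_{j\ge k}L_jf(x)\qquad
\text{for } 2^k\le|r|<2^{k+1},\ k\in\Z .
\]
By Minkowski's inequality in $\ell^2$,
\begin{equation}\label{size}
|F(x,\cdot)|_\cH\approx
\Big(\sum_{k\in\Z}\Big|\sum_{n\ge0}2^{k\alpha}L_{k+n}f(x)\Big|^2\Big)^{1/2}
\le\sum_{n\ge0}2^{-n\alpha}\,\fg_\alpha f(x)\lc\fg_\alpha f(x).
\end{equation}
In particular $F\in L^2(\R;\cH)$.

The Fourier transform of $x\mapsto e^{-irx}R_rf(x)$ is
$\one_{\{\xi/r>0\}}\widehat f(\xi+r)$. If $\xi/r>0$ and $|r|\ge2^k$, then
$|\xi+r|>2^k$, and so $\sum_{j\ge k}\widehat\phi(2^{-j}(\xi+r))=1$. Therefore
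the Fourier transform of $F(\cdot,r)$ also equals $\widehat f(\xi+r)$ on the
half-line $\{\xi/r>0\}$. This means that
\[
e^{-irx}R_rf(x)=\tfrac12\big(F(x,r)+i\sgn(r)\,HF(x,r)\big).
\]
Taking norms in $\cH$ and using Lemma \ref{plancherel} we get
\[
S_\alpha f(x)\lc|F(x,\cdot)|_\cH+|HF(x,\cdot)|_\cH .
\]
Now \eqref{riesz}, \eqref{size} and \eqref{LP} yield, for $f\in\cS_0$,
\begin{equation}\label{apriori}
\begin{aligned}
\|S_\alpha f\|_p&\lc\|\fg_\alpha f\|_p\lc\|\cD^\alpha f\|_p,
\qquad 1<p<\infty,\\
\|S_\alpha f\|_{L^{1,\infty}}&\lc\|\fg_\alpha f\|_1\lc\|\cD^\alpha f\|_{H^1}.
\end{aligned}
\end{equation}

\subsection{\it Passage to general functions}
What is left is a routine approximation, for which we recall the standard
construction of the Riesz potential.

\begin{lemma}\label{potential}
For $1\le p<\infty$ there is a bounded linear map $I^\alpha:L^p\to X$ with
$\cD^\alpha I^\alpha g=g$. If $f\in X$ and $\cD^\alpha f=g$, then
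$f-I^\alpha g$ is almost everywhere equal to an affine function.
\end{lemma}

\begin{proof}
Define $u_k$ by
$\widehat{u_k}=|\xi|^{-\alpha}\widehat\phi(2^{-k}\xi)\widehat g$, and let
\[
I^\alpha g(x)=\sum_{k\ge0}u_k(x)+\sum_{k<0}\big(u_k(x)-u_k(0)-xu_k'(0)\big).
\]
By Young's inequality, $\|u_k\|_p\lc2^{-k\alpha}\|g\|_p$ and
$\|u_k''\|_p\lc2^{k(2-\alpha)}\|g\|_p$. By Taylor's formula and H\"older's
inequality, the $k$th term of the second series is at most
$|x|^{2-1/p}\|u_k''\|_p$ in absolute value. Since $L^p$ embeds in $X$ and
$|x|^{2-1/p}\in X$, both series converge in $X$, and
$\|I^\alpha g\|_X\lc\|g\|_p$. They also converge as tempered distributions,
whence $\cD^\alpha I^\alpha g=g$. Finally, the Fourier transform of
$f-I^\alpha g$ is supported at the origin. So this function is a polynomial,
and the only polynomials in $X$ are the affine ones.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}, and of Theorem
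\ref{endpoint}]
Let $1\le p<\infty$, $f\in\dot H^p_\alpha$ and $g=\cD^\alpha f$. Adding an
affine function does not change $S_\alpha f$, so we may assume $f=I^\alpha g$.
As $\cS_0$ is dense in $H^p$ (see \cite[Ch.~VII, \S3]{stein} for $p=1$), there
are $g_n\in\cS_0$ with $g_n\to g$ in $H^p$. Each $f_n=I^\alpha g_n$ is the sum
of a function in $\cS_0$ and an affine function, and hence satisfies
\eqref{apriori}.

By Lemma \ref{potential}, $f_n\to f$ in $X$. After passing to a subsequence,
$f_n\to f$ almost everywhere. At each point $x$ of convergence, Fatou's lemma
in $(s,t)$ gives
\[
S_\alpha f(x)\le\liminf_{n\to\infty}S_\alpha f_n(x).
\]
Now apply Fatou's lemma in $x$, to $(S_\alpha f_n)^p$ if $p>1$ and to the
indicator functions of the sets $\{S_\alpha f_n>\lambda\}$ if $p=1$. We obtain
$\|S_\alpha f\|_p\lc\|g\|_p$ in the first case and
$\lambda\meas\{S_\alpha f>\lambda\}\lc\|g\|_{H^1}$ in the second.
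\end{proof}

\section{A counterexample in $L^1$}\label{example}

In \cite[\S4.4]{cnsv} a regularized Heaviside function is used to show that
$\|S_1f\|_{L^{1,\infty}}$ is not controlled by $\|f'\|_1$. We regularize the
Riesz kernel instead.

\begin{proof}[Proof of Proposition \ref{failure}]
Let $K(y)=|y|^{\alpha-1}$ if $\alpha\ne1$, and $K(y)=\log|y|$ if $\alpha=1$.
Away from the origin, $\widehat K=\gamma_\alpha|\xi|^{-\alpha}$ for a constant
$\gamma_\alpha$. Choose $\rho\in C_c^\infty$ with $\int\rho=1$, and set
$\rho_n=n\rho(n\,\cdot)$ and $f_n=K*\rho_n$. Then $f_n$ is a smooth function in
$X$, and $\cD^\alpha f_n=\gamma_\alpha\rho_n$ is bounded in $L^1$. Moreover
$f_n\to K$ pointwise on $\R\setminus\{0\}$. By Fatou's lemma it suffices to
show that $S_\alpha K(x)=\infty$ for $x\ne0$.

Let $J=(0,|x|/2)$ and $q(y)=(K(y)-K(x))/(y-x)$. Then $q\in L^2(J)$, because
$\alpha>1/2$, and
\[
K(y)-K(z)=(y-x)\big(q(y)-q(z)\big)+(y-z)q(z).
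\]
Since $2-2\alpha>-1$, it follows that
\[
\iint_{J\times J}\frac{|K(y)-K(z)|^2}{|y-z|^{2\alpha}}\,dy\,dz
\le C_{\alpha,x}\big(S_\alpha K(x)^2+\|q\|_{L^2(J)}^2\big).
\]
The integrand on the left is positive off the diagonal and homogeneous of
degree $-2$. Its integral therefore diverges at the origin, and
$S_\alpha K(x)=\infty$.
\end{proof}

In particular $\meas\{S_\alpha f_n>1\}\to\infty$, so the inequality
$\|S_\alpha f\|_{L^{1,\infty}}\lc\|\cD^\alpha f\|_1$ fails for every
$\alpha\in(1/2,3/2)$.

\end{document}
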